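\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\Mas}{\mathrm{Mas}}

\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\title{Reduction of Entov--Polterovich quasimorphisms\\ to Donaldson divisors}
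\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a Donaldson divisor in a closed monotone symplectic manifold $X$. We determine which Entov--Polterovich quasimorphisms of $X$ admit Borman's reduction to $\Sigma$, and we show that the reduction is always of Entov--Polterovich type. This proves a conjecture of Kawamoto and answers Borman's question in the monotone case. The proof uses a Lagrangian correspondence to identify factors of the two quantum cohomology rings and to compare their spectral invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historical context}

A Donaldson divisor \cite{Don96} in a closed symplectic manifold $(X,\omega)$ is a symplectic hypersurface $\Sigma$ dual to a positive multiple of $[\omega]$, with Weinstein complement. By a theorem of Biran \cite{Bir01}, $X$ is then the disjoint union of an open symplectic disk bundle over $\Sigma$ and an isotropic complex $\Delta$, the \emph{skeleton}.

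Entov and Polterovich \cite{EP03,EP08} attached a homogeneous quasimorphism $\mu_e$ on $\tHam(X)$ to each unit $e$ of a field factor of the quantum cohomology ring $QH(X)$. Borman \cite{Bor12} showed that a quasimorphism $\mu$ on $\tHam(X)$ induces a quasimorphism $\Theta^*\mu$ on $\tHam(\Sigma)$ if the skeleton is \emph{small}, meaning that $\mu$ restricts to the Calabi homomorphism near $\Delta$. He asked whether $\Theta^*\mu_e$ comes from a field factor of $QH(\Sigma)$. His construction uses no Floer theory, and it does not show that such a factor exists.

Kawamoto \cite{Kaw24} gave the first answer, for monotone $X$. He assumed that $\Sigma$ contains a monotone Lagrangian torus $L$ such that the superpotentials of $L$ and of its lift $\widetilde L\subset X$ both have a non-degenerate critical point. From these tori he produced a pair of Entov--Polterovich quasimorphisms related by $\Theta^*$. He conjectured that the conclusion holds in general.

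\begin{conj}[{\cite[Section 5.1]{Kaw24}}]\label{conj}
Let $X$ be closed and monotone. If $\Delta$ is small for an Entov--Polterovich quasimorphism $\mu_e$, then $\Theta^*\mu_e$ is, up to normalization, an Entov--Polterovich quasimorphism of $\Sigma$.
\end{conj}

Two recent papers study the same geometry. Diogo--Tonkonog--Vianna--Wu \cite{DTVW26} compute the superpotential of $\widetilde L$ from that of $L$. This links Kawamoto's two assumptions, but a torus is still needed. Jo--Kang \cite{JK26} compute, additively, the relative symplectic cohomology of the circle bundles around $\Sigma$ in terms of $QH(\Sigma)$. They deduce criteria for these bundles and for $\Delta$ to be heavy with respect to the unit of $QH(X)$.

\subsection{Main results}

Throughout, $X$ is closed, connected and monotone, of dimension $2n\geq4$. We scale $\omega$ and define $h$ and $\lambda>0$ by
\[
h:=[\omega]=\mathrm{PD}[\Sigma],\qquad c_1(X)=\lambda h\ \text{ on }\pi_2(X).
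\]
If $\omega$ vanishes on $\pi_2(X)$ we take $\lambda=1$. We write $\omega_\Sigma$ and $h_\Sigma$ for the restrictions to $\Sigma$.

\begin{theox}\label{thmA}
Let $e$ be the unit of a field factor of $QH(X)$. The following are equivalent.
\begin{enumerate}
\item The skeleton is small for $\mu_e$.
\item $\lambda>1$ and $h*e\neq0$.
\item The skeleton is not $e$-superheavy.
\end{enumerate}
When they hold, there is a unit $e_\Sigma$ of a field factor of $QH(\Sigma,\omega_\Sigma)$ such that
\[
\Theta^*\mu_e=\Big(1-\frac1\lambda\Big)\mu_{e_\Sigma}.
\]
In particular, Conjecture \ref{conj} is true.
\end{theox}

The last assertion comes from a comparison that does not need field factors. Let $A_X$ and $A_\Sigma$ be the quantum cohomology algebras over $\C$, with the Novikov variable set to $1$. We denote the spectral invariants of their elements by $\hc$ (Section \ref{sec:spec}). If $\lambda>1$, the disk bundle contains a distinguished circle bundle $\pi\colon P\to\Sigma$. In the next statement $\Sigma$ carries the form $(1-1/\lambda)\omega_\Sigma$ obtained by reducing $P$.

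\begin{theox}\label{thmB}
Assume $\lambda>1$. There is an integer $\nu$ with the following property. For every non-zero eigenvalue $w$ of $h$ on $A_X$, there are an eigenvalue $w'$ of $h_\Sigma+\nu$ on $A_\Sigma$, with $|w'|^{\lambda-1}=|w|^\lambda$, and an algebra isomorphism
\[
\kappa\colon A_X^{w}\longrightarrow A_\Sigma^{w'}
\]
between the generalized eigenspaces, such that
\[
\big|\hc_X(F,a)-\hc_\Sigma(H,\kappa(a))\big|\leq \frac n\lambda
\]
for all non-zero $a\in A_X^w$ and all Hamiltonians $F$ on $X$ and $H$ on $\Sigma$ with $F_t|_P=H_t\circ\pi$. Every non-zero eigenvalue $w'$ occurs in such a pair.
\end{theox}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thmA} contains the main theorem of \cite{Kaw24}. Indeed, by \cite{San21} a non-degenerate critical point for $\widetilde L$ gives a field factor for which $\widetilde L$ is superheavy, and then condition 3 holds.
\item Theorem \ref{thmB} also lifts quasimorphisms and (super)heavy sets from $\Sigma$ to $X$; see Corollary \ref{cor}.
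\item Relations between the two quantum cohomologies were known in special cases. When $\Delta$ is not heavy, \cite{JK26} gives an additive isomorphism between $QH(X)$ and a localization of $QH(\Sigma)$, with a correction term in the role of $\nu$. For certain Fano hypersurfaces in Fano manifolds of Picard number one, a ring homomorphism $QH(X)\to QH(\Sigma)$ due to Galkin--Iritani is stated in \cite[Proposition 1.10]{BGL25}.
\item For $\lambda\leq1$, the rigidity of the skeleton is due to Borman--Sheridan--Varolgunes \cite[Theorem D]{BSV22}, in the form of SH-fullness. For $\lambda>1$, the link between the skeleton and the eigenvalue $0$ of $h$ is in line with a conjecture in that paper. We do not use the results mentioned in this item or the previous one.
\end{enumerate}
\end{remark}

\begin{example}
The Entov--Polterovich quasimorphism of $\C P^N$ reduces to an Entov--Polterovich quasimorphism on every smooth Fano hypersurface, and the reduction can be iterated along Fano complete intersections. For the quadric this gives
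\[
\Theta^*\mu_{\C P^N}=\frac{N-1}{N+1}\,\mu_{Q^{N-1},+}\qquad(N\geq3),
\]
which was proved in \cite{Kaw24} for $N=3$. See Section \ref{sec:ex}.
\end{example}

\subsection{Strategy}

We replace the pair of tori by a Lagrangian that exists whenever $\lambda>1$, the graph
\[
\Gamma=\{(p,\pi(p)):p\in P\}\subset X\times\Sigma^-.
\]
It is an instance of Biran's circle bundle construction \cite{Bir06}. Perutz \cite{Per08} used such correspondences for his symplectic Gysin sequence, and the superpotential of the circle bundle correspondence is considered in \cite[Section 3.6]{DTVW26}.

We count disks on $\Gamma$ with two variables $z$ and $q$, where $z$ records intersections with the divisor. Only non-negative powers of both occur (Section \ref{sec:corr}), so the Floer cohomology $B$ of $\Gamma$ is a graded algebra over $\C[z,q]$. It receives closed-open maps
\[
QH(X;\C[z,q])/(h\mp z)\longrightarrow B\longleftarrow QH(\Sigma;\C[q]).
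\]
Over a polynomial ring one can argue by induction on the degree, and the only disks that have to be counted are the fibers of the disk bundle. We find that the right-hand map is an isomorphism (Section \ref{sec:div}), and that the kernel and cokernel of the left-hand map are killed by $z$ (Section \ref{sec:amb}). This produces $\kappa$. An action estimate for $\Gamma$, combined with Poincar\'e duality in each factor, then compares the spectral invariants (Section \ref{sec:comp}).

Classes killed by a power of $h$ are treated separately in Section \ref{sec:skel}. There we use the rotation of the disk bundle, which is not defined on all of $X$, as a partial Seidel operator.

\section{Preliminaries}

Cohomology has complex coefficients unless another ring is indicated.

\subsection{Spectral invariant theory}\label{sec:spec}

Let $(Y,\omega)$ be closed and connected, of dimension $2n_Y$, with $c_1=\lambda[\omega]$ on $\pi_2(Y)$ and $\lambda>0$. Let $\Lambda$ be the universal Novikov field over $\C$, with variable $T$, and let $QH(Y)=H^*(Y;\Lambda)$.

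A capped one-periodic orbit $(x,v)$ of a Hamiltonian $H$ has action $\Act(x,v)=\int H_t(x(t))\,dt-\int v^*\omega$. If it is non-degenerate, it has a Conley--Zehnder degree $|x,v|$. We normalize the degree so that a critical point of Morse index $j$ of a $C^2$-small function has degree $2n_Y-j$. Attaching a sphere $\beta$ to $v$ multiplies the generator by $T^{\omega(\beta)}$, lowers the action by $\omega(\beta)$, and raises the degree by $2\lambda\omega(\beta)$. The Floer differential lowers the action and raises the degree by one.

For $b\in QH(Y)$, the spectral invariant $c(H,b)$ is the lowest action level at which the PSS image of $b$ is represented, and $c(H,0)=-\infty$. We use the following standard properties \cite{Sch00,Oh05,EP03,MS12}. The function $c(\cdot,b)$ is monotone and $C^0$-continuous. It satisfies $c(H+s,b)=c(H,b)+s$ and $c(H,T^sb)=c(H,b)-s$. For mean-normalized $H$ it depends only on the class $\widetilde\phi_H\in\tHam(Y)$. If $0\neq b\in H^*(Y)$, then $c(0,b)=0$ and $c(H,b)$ is the action of a capped orbit. We write $G\#H$ for the Hamiltonian generating $\phi_G^t\phi_H^t$, and $\overline H_t=-H_{1-t}$.

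Let $A_Y$ be $H^*(Y)$ with the quantum product at $T=1$. For $a=\sum a_j$ with $a_j\in H^j(Y)$, put
\begin{equation}\label{hat}
\widehat a=\sum_jT^{-j/2\lambda}a_j,\qquad \hc(H,a)=c(H,\widehat a).
\end{equation}
By monotonicity, $a\mapsto\widehat a$ extends to an algebra isomorphism $A_Y\otimes\Lambda\cong QH(Y)$. Note that $\hc(0,a)\leq n_Y/\lambda$. Both $A_Y$ and the Floer complex are graded modulo twice the minimal Chern number, so $\hc(H,a)$ is the maximum of $\hc$ over the homogeneous components of $a$ for this grading.

The \emph{normalized action}
\[
\hA(x)=\Act(x,v)+\frac{|x,v|}{2\lambda}
\]
does not depend on $v$. If $T$ is given degree $2\lambda$, then $\widehat a$ has degree zero, and the components of non-zero degree can be discarded from any cycle that represents it. Hence, for non-degenerate $H$, the class $\widehat a$ is represented by a cycle
\begin{equation}\label{cycle}
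\sum_x n_x\,T^{-|x,v|/2\lambda}(x,v),\qquad n_x\in\C,\qquad \max_{n_x\neq0}\hA(x)=\hc(H,a).
\end{equation}
In this notation, Poincar\'e duality for spectral invariants \cite[Lemma 2.2]{EP03} reads
\begin{equation}\label{duality}
\hc(H,a)=\frac{n_Y}{\lambda}-\inf\Big\{\hc(\overline H,b):b\in A_Y,\ \int_Ya*b\neq0\Big\}.
\end{equation}

\subsection{Entov--Polterovich quasimorphisms and (super)heaviness}

The algebra $A_Y$ is a product of local algebras with residue field $\C$, and these stay local after tensoring with $\Lambda$. So the idempotents of $QH(Y)$ are the classes $\widehat e$ with $e\in A_Y$ idempotent, and we identify $e$ with $\widehat e$. It is the unit of a field factor exactly when $e*A_Y=\C e$.

For a non-zero idempotent $e$, put
\[
\zeta_e(H)=\lim_{k\to\infty}\frac{\hc(H^{\#k},e)}{k},\qquad
\mu_e(\widetilde\phi_H)=\zeta_e(H)-\frac{\mathrm{Cal}(H)}{\int_Y\omega^{n_Y}},
\]
where $\mathrm{Cal}(H)=\int_0^1\int_YH_t\,\omega^{n_Y}dt$. If $e$ is the unit of a field factor, then $\mu_e$ is a homogeneous quasimorphism on $\tHam(Y)$ \cite{EP03,EP08}. These are the Entov--Polterovich quasimorphisms. Using Laurent coefficients gives no others; see \cite[Section 4.1]{Kaw24}.

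A closed set $Z\subset Y$ is \emph{$e$-heavy} if $\zeta_e(H)\geq\min_ZH$ for all $H\in C^\infty(Y)$. It is \emph{$e$-superheavy} if $\zeta_e(H)\leq\max_ZH$ for all $H\in C^\infty(Y)$. Superheavy sets are heavy \cite{EP09}.

\subsection{Donaldson divisors and Biran decomposition}

We use the term Donaldson divisor as in \cite{BK13,Kaw24}. Smooth ample divisors are examples. Besides $[\omega]=\mathrm{PD}[\Sigma]$, which implies $\omega(\pi_2(X))\subset\Z$, we need only the following consequence of the definition \cite{Bir01}.

The divisor $\Sigma$ is connected, and $X\setminus\Delta$ is the open unit disk bundle in a Hermitian line bundle over $\Sigma$, with projection $\pi$ and with
\begin{equation}\label{form}
\omega=(1-\rho)\pi^*\omega_\Sigma+d\rho\wedge\alpha .
\end{equation}
Here $\rho$ is the squared norm, and $\alpha$ is a connection form with integral $1$ over the fiber circles and $d\alpha=-\pi^*\omega_\Sigma$. The Hamiltonian flow of $\rho$ rotates the fibers with period $1$.

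We set $\rho=1$ on $\Delta$ and $U_r=\{\rho\leq r\}$. We write $i\colon\Sigma\to X$ for the inclusion and $i_*\colon H^*(\Sigma)\to H^{*+2}(X)$ for the push-forward. If $\lambda>1$, put
\[
P=\{\rho=1/\lambda\},\qquad\sigma=(1-1/\lambda)\omega_\Sigma .
\]
Then $\omega|_P=\pi^*\sigma$. By adjunction, $c_1(\Sigma)=\lambda[\sigma]$ on $\pi_2(\Sigma)$. Thus Section \ref{sec:spec} applies to $(X,\omega)$ and $(\Sigma,\sigma)$ with the same constant $\lambda$.

\subsection{Borman's reduction of quasimorphisms}\label{sec:borman}

The skeleton is \emph{small} for a homogeneous quasimorphism $\mu$ on $\tHam(X)$ if, for some $\delta>0$, $\mu(\widetilde\phi_F)$ is a fixed multiple of $\mathrm{Cal}(F)$ for all $F$ supported in $\{\rho>1-2\delta\}$. Choose a function $\theta$ that vanishes near $1$ and satisfies $\theta(\rho)=1-\rho$ for $\rho\leq1-\delta$. For a mean-normalized Hamiltonian $H$ on $(\Sigma,\omega_\Sigma)$, the Hamiltonian $\Theta(H)=\theta(\rho)\,H\circ\pi$ on $X$ is also mean-normalized. Borman \cite{Bor12} proved that
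\[
\Theta^*\mu(\widetilde\phi_H):=\mu(\widetilde\phi_{\Theta(H)})
\]
is a well-defined homogeneous quasimorphism on $\tHam(\Sigma)$.

\begin{remark}\label{notcal}
If $Z\neq X$ is $e$-superheavy, then $\mu_e$ is not a multiple of $\mathrm{Cal}$ on any open set containing $Z$. Indeed, such a set supports a function $F$ of mean zero with $F|_Z=1$, and $\mu_e(\widetilde\phi_F)=1$.
\end{remark}

\subsection{The pearl complex}\label{sec:pearl}

Let $\Gamma$ be a closed, connected, oriented, relatively spin, monotone Lagrangian in a closed symplectic manifold $M$. We weight disks and spheres by a homomorphism from their homology classes to the units of a commutative $\C$-algebra. Spheres are also counted with the sign given by the background class of the relative spin structure. Fix a Morse function on $\Gamma$ with a single critical point $\one$ of cohomological degree zero.

The following facts hold for generic data. They are due to Biran--Cornea \cite{BC07,BC09}, and (P4) goes back to Albers \cite{Alb05}. For orientations and twisted coefficients see \cite{BC12,FOOO09,Zap15,LZ18}.

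\begin{itemize}
\item[(P1)] The pearl complex $C$ is generated by the critical points. Its differential counts chains of holomorphic disks joined by flow lines, and the chains without disks give the Morse differential. A chain-level product makes $H(C)$ a ring with unit $\one$.

\item[(P2)] A Morse cocycle $a$ on $M$ defines a chain map $x\mapsto a\circledast x$ of $C$. It counts chains in which one disk, possibly constant, is entered at $-1$, is left at $1$, and maps $0$ to the cycle dual to $a$. The closed-open map $\CO(a)=[a\circledast\one]$ is a unital ring homomorphism $QH(M)\to H(C)$. Constant disks contribute the restriction of $a$ to $\Gamma$.

\item[(P3)] For Morse cocycles $a$ and $b$ one has $(a*b)\circledast\one-a\circledast(b\circledast\one)=d\eta$. The cochain $\eta$ counts configurations of disks, spheres and flow lines. In each of them, either a disk meets the cycle of $b$, or one sphere, possibly constant, meets the cycles of both $a$ and $b$.

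\item[(P4)] For a non-degenerate Hamiltonian on $M$, there is a degree-preserving chain map from its Floer complex to $C$ whose composition with the PSS map induces $\CO$. It counts chains in which one disk is replaced by a Floer half-cylinder with boundary on $\Gamma$.
\end{itemize}

For degree reasons, the Maslov indices of the curves involved in (P1)--(P3) are bounded in terms of $\dim M$. The almost complex structures may be taken arbitrarily close to a given compatible one. The inhomogeneous terms needed for transversality may be taken arbitrarily small.

We say that a Morse cocycle is \emph{carried by} an open set $W\subset M$ if its dual cycle lies in $W$. Suppose that $W$ has smooth boundary and that a cohomology class vanishes on $M\setminus W$. Then the class has a representative carried by $W$, obtained from a Morse function for which $M\setminus W$ is a regular sublevel set.

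\section{Proofs}

\subsection{Statement of the main results}

We deduce Theorems \ref{thmA} and \ref{thmB} from the next two statements. Recall that $A_X^w$ and $A_\Sigma^{w'}$ are the generalized eigenspaces of $h$ and of $h_\Sigma+\nu$. They are direct factors of the algebras $A_X$ and $A_\Sigma$, possibly zero.

\begin{theo}\label{main}
Assume $\lambda>1$. There are a sign $\eps$ and an integer $\nu$ such that the following holds. Let $y_0\in\C$, and put
\[
w=\eps\exp\big((1-1/\lambda)y_0\big),\qquad w'=\eps\exp(y_0).
\]
Then there is a parity-preserving algebra isomorphism $\kappa\colon A_X^w\to A_\Sigma^{w'}$. For $a\in A_X^w$ and Hamiltonians $F$ on $X$ and $H$ on $(\Sigma,\sigma)$, it satisfies
\begin{align}
\hc_\Sigma(H,\kappa(a))&\leq\hc_X(F,a)+\frac{n-1}{\lambda}&&\text{if }F_t\geq H_t\circ\pi\text{ on }P,\label{lower}\\
\hc_X(F,a)&\leq\hc_\Sigma(H,\kappa(a))+\frac n\lambda&&\text{if }F_t\leq H_t\circ\pi\text{ on }P.\label{upper}
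\end{align}
Moreover, $\nu=0$ unless $(\lambda-1)\omega(\beta)=1$ for some $\beta\in\pi_2(X)$.
\end{theo}

\begin{theo}\label{skeleton}
Let $e\in A_X$ be a non-zero idempotent. If $\lambda\leq1$, or if $e$ is killed by a quantum power of $h$, then $\Delta$ is $e$-superheavy.
\end{theo}

In Sections \ref{sec:corr}--\ref{sec:comp} we assume $\lambda>1$.

\subsection{The circle bundle correspondence}\label{sec:corr}

Put
\[
M=X\times\Sigma,\quad\Omega=\omega\oplus(-\sigma),\quad\Gamma=\{(p,\pi(p)):p\in P\},\quad D=\Sigma\times\Sigma .
\]
Then $\Gamma\cong P$ is a connected oriented Lagrangian disjoint from $D$. Since $T\Gamma\cong\pi^*T\Sigma\oplus\R$, it is relatively spin, with background class $w_2(\Sigma)$ pulled back from the second factor. It bounds
\[
\widehat U=\{(p,\pi(p)):p\in U_{1/\lambda}\},
\]
which is the union of the \emph{fiber disks} $\xi\mapsto(\xi p,\pi(p))$, where $|\xi|\leq1$ and $p\in P$. For a disk $u$ on $\Gamma$, or a sphere $u$ in $M$, define the integers
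\[
k(u)=u\cdot D,\qquad m(u)=\tfrac12\Mas(u)-k(u).
\]
Here $\Mas$ is the Maslov index, equal to $2c_1$ on spheres. A fiber disk has area $1/\lambda$, Maslov index $2$ and $(k,m)=(1,0)$.

\begin{lemma}\label{mono}
Every disk $u$ on $\Gamma$ satisfies $\Mas(u)=2\lambda\Omega(u)$, and $m(u)=(\lambda-1)\omega(\beta)$ for some $\beta\in\pi_2(X)$.
\end{lemma}

\begin{proof}
Write $u=(u_X,u_\Sigma)$. Extend the boundary values of $u_X$ to a disk $v$ in $U_{1/\lambda}$ with $\pi\circ v=u_\Sigma$. Let $j=v\cdot\Sigma$, and let $\beta$ be the sphere $u_X-v$. Contracting $u_\Sigma$ to a point deforms $(v,u_\Sigma)$ to a map of degree $j$ onto a fiber disk. Hence $\Omega(u)=\omega(\beta)+j/\lambda$, $\Mas(u)=2\lambda\omega(\beta)+2j$ and $k(u)=\omega(\beta)+j$.
\end{proof}

Choose a compatible almost complex structure $J_\Sigma$ on $(\Sigma,\sigma)$. Choose a compatible $J_X$ on $X$ which, near $U_{1/\lambda}$, is the lift of $J_\Sigma$ on the horizontal distribution and is standard on the fibers. Then $\Sigma$ is a holomorphic hypersurface, and $\pi$ is holomorphic near $U_{1/\lambda}$. Put $J_0=J_X\oplus(-J_\Sigma)$ and
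\[
V=\{\rho<1/(3\lambda)\}\times\Sigma,\qquad V'=\{\rho>2/(3\lambda)\}\times\Sigma .
\]
Fix also an open neighborhood $\mathcal N$ of $\widehat U$, with smooth boundary, whose closure deformation retracts onto the diagonal of $\Sigma\times\Sigma$.

\begin{lemma}\label{pos}
Fix a bound on the Maslov index. For data sufficiently $C^\infty$-close to $J_0$, the holomorphic disks and spheres within this bound have the following properties.
\begin{enumerate}
\item[(i)] $k\geq0$ and $m\geq0$.
\item[(ii)] A disk that meets $V$ has $k\geq1$. So does a sphere that meets both $V$ and $V'$.
\item[(iii)] A disk with $m=0$ lies in $\mathcal N$.
\item[(iv)] The disks with $(k,m)=(1,0)$ are regular and form a small deformation of the family of fiber disks.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider $J_0$. A holomorphic sphere $u$ has $k=\omega(u_X)$ and $m=(\lambda-1)\omega(u_X)-\lambda\sigma(u_\Sigma)$, where $\sigma(u_\Sigma)\leq0$. So $k,m\geq0$. If $k=0$ then $u_X$ is constant, and if $m=0$ then $u$ is constant.

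Let $u$ be a holomorphic disk. By positivity of intersections $k\geq0$, with equality only if $u$ misses $D$. Let $r<1/\lambda$ be a positive regular value of $\rho\circ u_X$. On $U_r\setminus\Sigma$, formula \eqref{form} reads $\omega=(1-r)\pi^*\omega_\Sigma+d((\rho-r)\alpha)$. Stokes' theorem gives
\[
\int_{\{\rho\circ u_X\leq r\}}u_X^*\omega=rk+(1-r)\int_{\{\rho\circ u_X\leq r\}}(\pi\circ u_X)^*\omega_\Sigma .
\]
By Lemma \ref{mono}, $m/\lambda=\Omega(u)-k/\lambda$. Letting $r\to1/\lambda$, we obtain
\[
\frac m\lambda=\int_{\{\rho\circ u_X<1/\lambda\}}(\pi\circ u_X)^*\sigma+\int_{\{\rho\circ u_X\geq1/\lambda\}}u_X^*\omega+\int u_\Sigma^*(-\sigma).
\]
All three integrands are non-negative, so $m\geq0$.

Suppose $m=0$. Then $u_\Sigma$ is constant. The map $u_X$ is locally constant on the open set $\{\rho\circ u_X>1/\lambda\}$. A component of this set is therefore also closed, and it misses the boundary, so the set is empty. Finally, $d(\pi\circ u_X)$ vanishes almost everywhere. Hence $u$ maps into a single fiber disk, with degree $k$.

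The numbers $k$ and $m$ are additive over the components of a stable $J_0$-curve, so they are non-negative for stable curves as well. If $k=0$, each sphere component has constant projection to $X$ and each disk component misses $D$. By connectedness, a stable sphere with $k=0$ projects to a point of $X$, and a stable disk with $k=0$ misses $D$. A stable disk with $m=0$ lies in $\widehat U$, and if also $k=1$ it is a fiber disk.

By Gromov compactness, the stable $J_0$-disks with $k=0$ and bounded index stay outside $U_{r}\times\Sigma$ for some $r>0$. \emph{We shrink $V$, once and for all, to $\{\rho<r\}\times\Sigma$ for such an $r\leq1/(3\lambda)$}; assertion (ii) and all later statements refer to this $V$. A sequence of curves violating (i), (ii) or (iii), for data converging to $J_0$, would have a stable limit contradicting the previous paragraph.

For (iv), the holomorphic map $\pi\times\mathrm{id}$ sends $\Gamma$ to the diagonal of $\Sigma\times\Sigma$ and sends a fiber disk to a point. So the linearized operator of a fiber disk is triangular. Its diagonal blocks are the operator of the standard disk in $\C$ and the operator of a constant disk on the diagonal, and both are surjective. Now (iv) follows from compactness and the implicit function theorem.
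\end{proof}

We fix generic data as in Lemma \ref{pos} and give a curve $u$ the weight $z^{k(u)}q^{m(u)}$. By (i), all the operations and homotopies in (P1)--(P3) are defined over
\[
R=\C[z,q],\qquad\deg z=\deg q=2 .
\]
Let $C$ be the pearl complex of $\Gamma$ over $R$, and let $B=H(C)$. Then $C/(z,q)C$ is the Morse complex of $P$.

Reversing the orientation of the domain identifies the holomorphic spheres and Floer trajectories of $(\Sigma,-\sigma,-H)$ with those of $(\Sigma,\sigma,\overline H)$, and preserves actions and degrees. It changes the sign of a sphere class by $(-1)^{c_1}$, and the background class changes it back. So the second factor of $M$ contributes the usual quantum and Floer cohomology of $(\Sigma,\sigma)$. By the K\"unneth formula, $\CO$ restricts to homomorphisms of unital $R$-algebras
\[
\CO_X\colon QH(X;R)\to B,\qquad\CO_\Sigma\colon QH(\Sigma;R)\to B .
\]
A sphere $\beta$ in $X$ has weight $z^{\omega(\beta)}q^{(\lambda-1)\omega(\beta)}$, and a sphere $\beta$ in $\Sigma$ has weight $q^{c_1(\beta)}$. In particular, both quantum products reduce to the cup product modulo $q$.

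\begin{lemma}\label{low}
There are a sign $\eps$ and an integer $\nu$ with the following properties.
\begin{enumerate}
\item[(a)] Let $b\in H^*(\Sigma)$ be homogeneous, and let $\widetilde b$ be a cocycle carried by $V$ that represents $i_*b\otimes1$. Then $\widetilde b\circledast\one=z\,s(b)$, where $s(b)\in C$ is a cocycle whose reduction modulo $(z,q)$ represents $\pm\pi^*b\in H^*(P)$. In particular, a representative $\widetilde h$ of $h\otimes1$ carried by $V$ satisfies $\widetilde h\circledast\one=\eps z\one$.
\item[(b)] For $a\in H^*(X)$ we have $\CO_X(a)-\CO_\Sigma(i^*a)\in qB$. Moreover,
\[
\CO_X(h)=\CO_\Sigma(h_\Sigma+\nu q)=\eps z\one ,
\]
and $\nu=0$ unless $(\lambda-1)\omega(\beta)=1$ for some $\beta\in\pi_2(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{pos}(ii), $\widetilde b\circledast\one$ is divisible by $z$. The quotient $s(b)$ is a cocycle because $C$ is free over $R$.

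Modulo $(z,q)$, the cochain $s(b)$ counts chains of total weight $z$. Such a chain has a single disk, which carries the marked point. The incidence condition with $\one$ is open and dense, so generically it imposes nothing. The class of the count is therefore $\pm(\mathrm{ev}_1)_!\,\mathrm{ev}_0^*[\widetilde b]$. Here $[\widetilde b]\in H^*(M,M\setminus V)$ is the image of $b\otimes1$ under the Thom isomorphism, which is the relative class we choose $\widetilde b$ to represent. The evaluation maps are defined on the space of parametrized disks of weight $z$.

By Lemma \ref{pos}(iv) we may compute this class with $J_0$. The space of disks is then the connected manifold $P\times\{|\xi|<1\}$, with
\[
\mathrm{ev}_1(p,\xi)=(p,\pi(p)),\qquad \mathrm{ev}_0(p,\xi)=(\xi p,\pi(p)).
\]
So $\mathrm{ev}_0^*[\widetilde b]$ is the product of $\pi^*b$ with the compactly supported generator of the open disk, and its push-forward is $\pm\pi^*b$. For $b=1$ we have $i_*1=h$, and $s(1)\in C^0=\C\one$. Hence $s(1)=\eps\one$ with $\eps=\pm1$.

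(b) The class $a\otimes1-1\otimes i^*a$ vanishes on the diagonal of $\Sigma\times\Sigma$, and hence on $\overline{\mathcal N}$. Represent it by a cocycle $g$ carried by $M\setminus\overline{\mathcal N}$. By Lemma \ref{pos}(iii), $g\circledast\one$ is $q$ times a cocycle. For $a=h$ we may take $g$ integral. Then $g\circledast\one=\nu q\one$ for degree reasons, where $\nu\in\Z$ counts chains of weight $q$. Such a chain contains a disk with $m=1$, so the last assertion follows from Lemma \ref{mono}.
\end{proof}

\subsection{The closed-open map of the divisor}\label{sec:div}

The following statement is a relative of the Gysin sequences of \cite{Per08,BK13}.

\begin{prop}\label{divisor}
The map $\CO_\Sigma\colon QH(\Sigma;\C[q])\to B$ is a ring isomorphism. Consequently
\[
B\cong QH(\Sigma;R)/(h_\Sigma+\nu q-\eps z).
\]
\end{prop}

\begin{proof}
Let $\overline B=H(C/qC)$. The map $\CO_\Sigma$ induces a unital ring homomorphism $\psi\colon H^*(\Sigma)\to\overline B$, and $\psi(h_\Sigma)=\eps z\one$ by Lemma \ref{low}(b). So $\psi$ is $\C[z]$-linear if $z$ acts on $H^*(\Sigma)$ as $\eps h_\Sigma$. Since $h_\Sigma^n=0$, we get $z^n\overline B=0$. Hence $\overline B$ is finite-dimensional.

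Let $N$ be either $H^*(\Sigma)$ or $\overline B$. In both cases there is an exact sequence
\[
\cdots\to N^{j-2}\xrightarrow{\ z\ }N^j\to H^j(P)\to N^{j-1}\xrightarrow{\ z\ }N^{j+1}\to\cdots .
\]
For $H^*(\Sigma)$ it is the classical Gysin sequence. For $\overline B$ it comes from multiplication by $z$ on $C/qC$. Write $\mathsf p$ for the Poincar\'e polynomial in a variable $s$. Then
\[
\mathsf p(H^*(P))=\mathsf p(N/zN)+s\,\mathsf p(\ker z),\qquad(1-s^2)\,\mathsf p(N)=\mathsf p(N/zN)-s^2\,\mathsf p(\ker z),
\]
and therefore
\begin{equation}\label{poincare}
(1-s^2)\,\mathsf p(N)=(1+s)\,\mathsf p(N/zN)-s\,\mathsf p(H^*(P)).
\end{equation}
At $s=1$ this gives $\dim N/zN=\frac12\dim H^*(P)$ for both choices of $N$.

By (P2), the composition $H^*(\Sigma)/zH^*(\Sigma)\to\overline B/z\overline B\to H^*(P)$ is induced by $\pi^*$, so it is injective. Its first arrow is then bijective, because the dimensions agree. By Nakayama's lemma, $\psi$ is surjective. By \eqref{poincare}, its source and target have the same Poincar\'e polynomial. Thus $\psi$ is an isomorphism.

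Now represent $\CO_\Sigma$ by a $\C[q]$-linear chain map $H^*(\Sigma)[q]\to C$. Its cone is free over $\C[q]$ and acyclic modulo $q$, so $q$ acts bijectively on the cohomology of the cone. That cohomology is bounded below in degree, so it vanishes. The last assertion follows from Lemma \ref{low}(b), since the displayed relation just eliminates $z$.
\end{proof}

\subsection{The closed-open map of the ambient manifold}\label{sec:amb}

By Lemma \ref{low}, $\CO_X$ descends to a homomorphism
\[
\varphi\colon E:=QH(X;R)/(h-\eps z)\longrightarrow B .
\]

\begin{prop}\label{ambient}
The kernel and the cokernel of $\varphi$ are killed by $z$.
\end{prop}

\begin{proof}
\emph{The cokernel.} By Proposition \ref{divisor}, $B/(z,q)B\cong H^*(\Sigma)/(h_\Sigma)$, and the natural map to $H^*(P)$ identifies this space with $\pi^*H^*(\Sigma)$. By Lemma \ref{low}(a), the classes $[s(b)]$ span it. By the graded Nakayama lemma they generate $B$ over $R$. Since $z[s(b)]=\varphi(i_*b)$, the image of $\varphi$ contains $zB$.

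\emph{Some elements of the kernel.} Let $a\in H^*(X)$ be homogeneous with $i^*a=0$. Then $a\cup h=i_*i^*a=0$. Every non-constant holomorphic sphere in $X$ has weight divisible by $zq$. Hence
\[
a*h=za'\qquad\text{with }a'\in q\,QH(X;R).
\]
Put $a^\sharp=a-\eps a'\in E$. We claim that
\begin{equation}\label{sharp}
za^\sharp=0\qquad\text{and}\qquad\varphi(a^\sharp)=0 .
\end{equation}
The first equality holds because $za-\eps\,a*h=-\eps\,a*(h-\eps z)$.

For the second, note that $a$ vanishes on $U_r$ for every $r<1$. So we can represent $a\otimes1$ by a cocycle $\widetilde a$ carried by $V'$. Let $\widetilde h$ be as in Lemma \ref{low}(a). By Lemma \ref{pos}(ii), $\widetilde a*\widetilde h=z\widetilde a'$ at the chain level. The Morse complex of $M$ and its cohomology are free over $R$, so $\widetilde a'$ is a cocycle and represents $a'\otimes1$. By (P3),
\[
z\,\widetilde a'\circledast\one-\widetilde a\circledast(\eps z\one)=d\eta .
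\]
Each configuration counted by $\eta$ contains a disk that meets $V$, or a sphere that meets both $V$ and $V'$. By Lemma \ref{pos}(i) and (ii), $\eta$ is divisible by $z$. Dividing the last equation by $z$ in the free module $C$ gives $\CO_X(a')=\eps\,\CO_X(a)$. This proves \eqref{sharp}.

\emph{The kernel.} We have $E/qE=H^*(X)$ and $B/qB=H^*(\Sigma)$. By Lemma \ref{low}(b), $\varphi$ induces $i^*$ between them. Let $x\in\ker\varphi$ be homogeneous. We show that $zx=0$ by induction on the degree; there is nothing to prove in negative degrees.

The reduction $a$ of $x$ modulo $q$ satisfies $i^*a=0$. Since $a^\sharp$ also reduces to $a$, we can write $x=a^\sharp+qx'$ with $x'$ homogeneous of lower degree. By \eqref{sharp}, $q\varphi(x')=0$. By Proposition \ref{divisor}, $B$ is free over $\C[q]$, so $\varphi(x')=0$. Then $zx'=0$ by induction, and $zx=0$ by \eqref{sharp}.
\end{proof}

\subsection{Comparison of spectral invariants}\label{sec:comp}

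Fix $y_0\in\C$. Make $O=\C[[y]]$ an $R$-algebra by
\[
q\mapsto1,\qquad z\mapsto\exp(y_0+y),
\]
and write $z^s=\exp(s(y_0+y))$ for real $s$. Setting $q=1$ is an exact functor on graded $R$-modules, and $O$ is flat over $\C[z]$. So $B_O:=H(C\otimes_RO)$ equals $B\otimes_RO$. As $z$ is invertible in $O$, Propositions \ref{divisor} and \ref{ambient} give isomorphisms
\begin{equation}\label{twoisos}
\frac{A_X[[y]]}{(h-\eps z^{1-1/\lambda})}\xrightarrow{\ \cong\ }B_O\xleftarrow{\ \cong\ }\frac{A_\Sigma[[y]]}{(h_\Sigma+\nu-\eps z)} .
\end{equation}
On the left we have identified $A_X[[y]]$ with $QH(X;O)$ by formula \eqref{hat}, with $z$ in place of $T$. This sends $h$ to $z^{-1/\lambda}h$, which accounts for the exponent in the relation.

Both quotients have the form $A[[y]]/(x-g(y))$, where $A$ is finite-dimensional, $x\in A$ is central, and $g'(0)\neq0$. Split $A$ into generalized eigenspaces of $x$. On those with eigenvalue different from $g(0)$, the element $x-g(y)$ is invertible. On the remaining one, the relation sets the formal coordinate $g(y)-g(0)$ equal to the nilpotent element $x-g(0)$. So the natural map from $A$ to the quotient restricts to an isomorphism on that eigenspace.

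We thus obtain algebra homomorphisms $\Phi_X\colon A_X\to B_O$ and $\Phi_\Sigma\colon A_\Sigma\to B_O$ that restrict to isomorphisms on $A_X^w$ and $A_\Sigma^{w'}$, with $w$ and $w'$ as in Theorem \ref{main}. Define $\kappa\colon A_X^w\to A_\Sigma^{w'}$ by
\[
\Phi_\Sigma(\kappa(a))=\Phi_X(a).
\]
It is a parity-preserving algebra isomorphism.

\begin{lemma}\label{estimate}
Suppose that $F_t\geq H_t\circ\pi$ on $P$. If $a\in A_X$ and $b\in A_\Sigma$ satisfy $\Phi_X(a)\Phi_\Sigma(b)\neq0$, then
\[
\hc_X(F,a)+\hc_\Sigma(\overline H,b)\geq0 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $F$ and $H$ are non-degenerate. The Hamiltonian $L_t(p,p')=F_t(p)-H_t(p')$ on $M$ is non-negative on $\Gamma$.

Take cycles as in \eqref{cycle} for $(F,a)$ and $(\overline H,b)$. Replace $T$ by $z$ in the first and by $1$ in the second. Their tensor product is a cycle in the Floer complex of $L$ over $O$. The map (P4) sends its class to $\Phi_X(a)\Phi_\Sigma(b)\neq0$. So some capped orbit $(x,v)$ in this cycle is joined to a critical point $p$ on $\Gamma$ by a rigid chain. Actions and degrees add over the two factors, so
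\[
\hA(x)\leq\hc_X(F,a)+\hc_\Sigma(\overline H,b).
\]

Let $u$ be the half-cylinder of the chain, and let $\gamma$ be its boundary loop in $\Gamma$. Let $\beta$ be the sum of $v\#u$ and the holomorphic disks of the chain. The energy of $u$ is
\[
\Act(x,v)+\Omega(v\#u)-\int_0^1L_t(\gamma(t))\,dt\geq0 .
\]
Hence $\Act(x,v)\geq-\Omega(v\#u)\geq-\Omega(\beta)=-\Mas(\beta)/2\lambda$. Since the chain is rigid, $|x,v|=|p|+\Mas(\beta)$. Therefore $\hA(x)\geq|p|/2\lambda\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove the two inequalities. We may assume that $a$ is non-zero and of pure parity.

Suppose that $F_t\geq H_t\circ\pi$ on $P$. If $\int_\Sigma\kappa(a)*b\neq0$, then $\kappa(a)*b$ is a non-zero element of $A_\Sigma^{w'}$. So $\Phi_X(a)\Phi_\Sigma(b)=\Phi_\Sigma(\kappa(a)*b)\neq0$, and Lemma \ref{estimate} gives $\hc_\Sigma(\overline H,b)\geq-\hc_X(F,a)$. Now \eqref{lower} follows from \eqref{duality} on $\Sigma$.

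Suppose that $F_t\leq H_t\circ\pi$ on $P$. If $\int_Xa*a'\neq0$, then $a'*a$ is a non-zero element of $A_X^w$. So $\Phi_X(a')\Phi_\Sigma(\kappa(a))=\Phi_X(a'*a)\neq0$. Lemma \ref{estimate}, applied to $\overline F$ and $\overline H$, gives $\hc_X(\overline F,a')\geq-\hc_\Sigma(H,\kappa(a))$. Now \eqref{upper} follows from \eqref{duality} on $X$.
\end{proof}

\subsection{Superheaviness of the skeleton}\label{sec:skel}

In this section $\lambda>0$ is arbitrary. A \emph{truncated rotation} of radius $r>0$ and height $\ell$ is a smooth function $G=g(\rho)$ on $X$ such that, for some $r'\in(r,1)$,
\[
g(\rho)=\ell-\rho\ \text{ on }[0,r],\qquad-1<g'<0\ \text{ on }(r,r'),\qquad g=0\ \text{ on }[r',1].
\]
Note that $r<\ell<1$. On $U_r$ the flow of $G$ is a loop. The next proposition says that, at high action, this loop behaves like a Hamiltonian loop whose Seidel element \cite{Sei97} is $h$. Compare Ritter's work on negative line bundles \cite{Rit14}.

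\begin{prop}\label{seidel}
Let $G$ be a truncated rotation of radius $r$ and height $\ell$, and let $H$ be supported in the interior of $U_r$. Put $C_1=(n+1)/\lambda+2$. Then for every $a\in A_X$,
\[
\hc(G\#H,a)\leq\max\Big\{C_1,\ \hc(H,h*a)+\ell-\frac1\lambda\Big\}.
\]
\end{prop}

\begin{proof}
Put $K=-G$ and $F=G\#H$, so that $K\#F=H$.

\emph{Step 1: $c(K,h)=-\ell$.} For $0<s<1$, the one-periodic orbits of $sK$ are the constant ones in $\Sigma$ and in $\{\rho\geq r'\}$. Their actions lie in $\{-s\ell,0\}+\Z$. Since $-s\ell\leq c(sK,h)\leq0$ and $s\ell<1$, we get $c(sK,h)\in\{-s\ell,0\}$.

Choose a Morse function $K'\geq K$ that is negative on $\Sigma$. For small $s$, the number $c(sK',h)$ is the Morse-theoretic minimax of $sK'$ over the class $[\Sigma]$, so it is negative. Hence $c(sK,h)=-s\ell$ for small $s$. By continuity this holds for all $s\in(0,1]$.

\emph{Step 2: perturbations of $K$.} Let $x$ be a loop in $U_r$ with a capping in $X$. Both $x$ and the rotated loop $\phi_K^t(x(t))$ contract along the fibers to $\pi\circ x$, so the rotated loop inherits a capping. Composing a Hamiltonian flow with the loop $\phi_K^t|_{U_r}$ then has the following effect on capped orbits in $U_r$:
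\begin{equation}\label{shift}
\text{the action changes by $-\ell$ and the degree by $+2$.}
\end{equation}
Indeed, both changes are invariant under homotopies of $x$ in $U_r$, so they can be computed for a loop in $\Sigma$. There $K$ attains its minimum $-\ell$, and its linearized flow makes one full turn in the normal line.

Fix a point $p$ in the interior of $U_r$, and choose $\rho(p)<r_1<r<r_2<r'$. Since $U_{r_1}$ is connected, there is a function $f$ on $X$ that equals $-\rho$ on $\{r_1\leq\rho\leq r_2\}$, is Morse on $U_{r_1}$, and has $p$ as its only local maximum in $U_{r_1}$. Consider $K\#(\delta f)$ for small $\delta>0$.
\begin{itemize}
\item Its fixed points in $U_{r_1}$ are the critical points of $f$. By \eqref{shift}, a critical point of Morse index $j$ gives a capped orbit of action close to $-\ell$ and of degree $2+2n-j$.
\item It has no fixed points in $\{r_1\leq\rho\leq r_2\}$, where it is a function of $\rho$ with slope in $(0,1)$.
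\item Its other orbits have actions close to $\Z$. We make them non-degenerate by a further small perturbation supported in $\{\rho>r_2\}$.
\end{itemize}
Call the result $K^p$. It has exactly one capped orbit of degree $2$ and action close to $-\ell$, namely the orbit $\gamma_p$ through $p$.

\emph{Step 3: the orbits of $F$ and $H$.} Choose $r_0<r$ such that $H$ is supported in the interior of $U_{r_0}$. Call an orbit \emph{inner} if it starts in that interior. By continuity of spectral invariants, we may replace $H$ by a generic $C^2$-small perturbation, keeping $F=G\#H$. Then $F$ and $H$ are non-degenerate, their inner orbits stay in $U_r$, and distinct inner orbits of $F$ have distinct actions modulo $\Z$.

Rotation is a bijection from the inner capped orbits of $F$ to those of $H$. It preserves starting points and satisfies \eqref{shift}.

Every other orbit of $H$ or $F$ is close, together with its linearized flow, to an orbit of $0$ or of $G$. With a suitable capping, it has action close to $0$ or $\ell$ and degree at most $2n$. Hence
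\begin{equation}\label{outer}
\hA(x)\leq n/\lambda+1\qquad\text{if $x$ is not inner.}
\end{equation}

We may assume that $a$ is homogeneous modulo twice the minimal Chern number, with degree represented by $d\in\Z$. Then $b=T^{d/2\lambda}\widehat a$ is a class of degree $d$ in the $\Z$-graded Floer cohomology generated over $\C$ by capped orbits. We use this version from now on, and write $HF^j_I$ for the group of degree $j$ in the action window $I$. We may also assume that $\hc(F,a)>C_1$.

The union $\mathcal S$ of the action spectrum of $F$ and the action spectrum of $H$ shifted by $\ell$ is a discrete set. Choose $\tau_0\notin\mathcal S$ with
\[
C_1-\frac d{2\lambda}<\tau_0<c(F,b).
\]
By \eqref{outer}, every capped orbit of $F$ with degree $d-1$ or $d$ and action above $\tau_0$ is inner. So is every capped orbit of $H$ with degree $d+1$ or $d+2$ and action above $\tau_0-\ell$.

Choose $\tau_0<\tau_1<\dots<\tau_N$ outside $\mathcal S$, so that each window $(\tau_l,\tau_{l+1})$ has length less than $(1-\ell)/2$ and contains at most one point of $\mathcal S$. There are finitely many capped orbits in each degree. So we can take $\tau_N$ large enough that replacing it by $\infty$ changes none of the groups used below.

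\emph{Step 4: multiplication in one window.} Let $\delta'>0$ be small. By Step 1, there is a class $S\in HF^2_{(-\infty,-\ell+\delta')}(K)$ that maps to the PSS image of $h$. The pair-of-pants product with $S$ gives maps
\[
S\colon HF^j_I(F)\longrightarrow HF^{j+2}_{I-\ell}(H)
\]
for all intervals $I$ with endpoints among the $\tau_l$ and $\pm\infty$. Here $\delta'$ is so small that shifting an endpoint by $\delta'$ crosses no point of $\mathcal S$. These maps commute with the long exact sequences of action windows, and for $I=\R$ the map is multiplication by $h$. They can be computed with any sufficiently small non-degenerate perturbation of $K$.

We claim that $S$ is an isomorphism for $I=(\tau_l,\tau_{l+1})$ and $j\in\{d-1,d\}$. In such a window the differentials vanish. By Step 3, either both groups are zero, or they are spanned by an inner capped orbit $x$ of $F$ and by the corresponding capped orbit $x'$ of $H$. In the second case put $p=x(0)$, and compute with $K^p$.

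A cycle representing $S$ is a multiple $s_p\gamma_p$, plus terms whose action is at most about $-1$. The latter do not contribute, because the window is short. Also $s_p\neq0$, because $c(K^p,h)$ is close to $-\ell$. The orbit $x'$ continues to the capped orbit $x''$ of $K^p\#F$ through $p$. It has degree $|x|+2$ and action exactly $\Act(\gamma_p)+\Act(x)$. So it suffices to show that $x''$ has coefficient $\pm1$ in the product of $\gamma_p$ and $x$.

We follow the argument for zero-energy pairs of pants in \cite{Sei15,CGG20}. Define the product using the flat Hamiltonian fibration over the pair of pants with monodromies $\phi_{K^p}$ and $\phi_F$. A solution with the given capped asymptotics has energy $\Act(\gamma_p)+\Act(x)-\Act(x'')=0$. It is therefore the horizontal section given by the common fixed point $p$. Its Fredholm index is zero, since $|x''|=|\gamma_p|+|x|$.

An element $\xi$ of the kernel of the linearized operator is an exponentially decaying holomorphic section of a flat symplectic vector bundle with fiber $T_pX$. Its energy is the integral of the exact form $\frac12d\big(\omega_p(\xi,\nabla\xi)\big)$, which is zero. So $\xi$ is parallel, and hence $\xi=0$. As the index is zero, the solution is regular. There is no energy available for breaking or bubbling. The count therefore remains $\pm1$ after the small perturbation needed for transversality of the other moduli spaces. This proves the claim.

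\emph{Step 5: conclusion.} Consider the exact sequences
\[
HF^{d-1}_{(\tau_l,\tau_{l+1})}\to HF^d_{(\tau_0,\tau_l)}\to HF^d_{(\tau_0,\tau_{l+1})}\to HF^d_{(\tau_l,\tau_{l+1})}
\]
for $F$, and the shifted sequences for $H$. By Step 4, the four lemma and induction on $l$, the map
\[
S\colon HF^d_{(\tau_0,\infty)}(F)\longrightarrow HF^{d+2}_{(\tau_0-\ell,\infty)}(H)
\]
is injective. Since $\tau_0<c(F,b)$, the class $b$ has non-zero image in the source. So $h*b$ has non-zero image in the target, and $c(H,h*b)\geq\tau_0-\ell$. Letting $\tau_0\to c(F,b)$ gives $c(F,b)\leq c(H,h*b)+\ell$. Since $h*b=T^{(d+2)/2\lambda}\,\widehat{h*a}$, this is the asserted inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skeleton}]
Let $F\in C^\infty(X)$ and $s>\max_\Delta F$. Choose $r<1$ such that $F\leq s$ outside $U_r$. Choose truncated rotations $G_1,G_2,\dots$ of radii $r<r_1<r_2<\cdots$, with $G_j$ supported in the interior of $U_{r_{j+1}}$. Put $H_0=0$ and $H_j=G_1+\dots+G_j=G_j\#H_{j-1}$. Proposition \ref{seidel} gives
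\[
\hc(H_j,a)\leq\max\{C_1,\ \hc(H_{j-1},h*a)+1-1/\lambda\}
\]
for all $a\in A_X$, and $\hc(H_0,a)\leq C_1$. If $\lambda\leq1$, induction gives $\hc(H_j,e)\leq C_1$. If $h^{*N}*e=0$, it gives $\hc(H_j,e)\leq C_1+N$. In both cases the bound is independent of $j$.

We have $H_j\geq0$ everywhere and $H_j\geq j(r_1-r)$ on $U_r$. So for every $k$ there is a $j$ with $k(F-s)\leq H_j$. Hence $\hc(kF,e)-ks$ is bounded above, and $\zeta_e(F)\leq s$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{main}. As $y_0$ ranges over $\C$, each of $w$ and $w'$ takes every non-zero complex value, and $|w'|^{\lambda-1}=|w|^\lambda$.
\end{proof}

Let $e\in A_X^w$ be a non-zero idempotent, with $\lambda>1$ and $w\neq0$. The hypotheses of \eqref{lower} and \eqref{upper} are preserved when $F$ and $H$ are each concatenated with themselves. Homogenizing, we get
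\begin{equation}\label{homog}
\begin{aligned}
\zeta_e(F)&\geq\zeta_{\kappa(e)}(H)&&\text{if }F_t\geq H_t\circ\pi\text{ on }P,\\
\zeta_e(F)&\leq\zeta_{\kappa(e)}(H)&&\text{if }F_t\leq H_t\circ\pi\text{ on }P,
\end{aligned}
\end{equation}
where $\zeta_{\kappa(e)}$ is computed on $(\Sigma,\sigma)$. Taking $H$ constant shows that $P$ is $e$-superheavy.

\begin{proof}[Proof of Theorem \ref{thmA}]
Condition 1 implies condition 3 by Remark \ref{notcal}. Condition 3 implies condition 2 by Theorem \ref{skeleton}.

Assume condition 2. Since $e*A_X=\C e$, we have $h*e=we$ in $A_X$ for some $w\neq0$. By \eqref{homog} with $H=0$, $\zeta_e(F)=0$ whenever $F$ vanishes on $P$. So $\mu_e=-\mathrm{Cal}/\int_X\omega^n$ on Hamiltonians supported in $\{\rho>1/\lambda\}$. This is condition 1.

Put $e_\Sigma=\kappa(e)$. Then $e_\Sigma*A_\Sigma=e_\Sigma*A_\Sigma^{w'}=\kappa(e*A_X^w)=\C e_\Sigma$, so $e_\Sigma$ is the unit of a field factor. Since $P$ is $e$-superheavy, Remark \ref{notcal} shows that the number $\delta$ of Section \ref{sec:borman} satisfies $1/\lambda\leq1-2\delta$. Hence $\Theta(H)=(1-1/\lambda)H\circ\pi$ on $P$. By \eqref{homog},
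\[
\zeta_e(\Theta(H))=\zeta^{(\Sigma,\sigma)}_{e_\Sigma}\big((1-1/\lambda)H\big)=(1-1/\lambda)\,\zeta^{(\Sigma,\omega_\Sigma)}_{e_\Sigma}(H).
\]
The second equality holds because scaling the symplectic form and the Hamiltonian by the same factor scales all actions by that factor.
\end{proof}

\begin{corol}\label{cor}
Assume $\lambda>1$.
\begin{enumerate}
\item If $e_\Sigma\in A_\Sigma$ is the unit of a field factor and $(h_\Sigma+\nu)*e_\Sigma\neq0$, then $(1-1/\lambda)\mu_{e_\Sigma}$ is the reduction of an Entov--Polterovich quasimorphism of $X$.
\item Let $e\in A_X^w$ be a non-zero idempotent, with $w\neq0$. A closed set $Z\subset\Sigma$ is $\kappa(e)$-heavy if and only if $P\cap\pi^{-1}(Z)$ is $e$-heavy. The same holds for superheaviness.
\end{enumerate}
\end{corol}

\begin{proof}
For 1, choose $y_0$ so that $e_\Sigma\in A_\Sigma^{w'}$, and apply the previous proof to $\kappa^{-1}(e_\Sigma)$.

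For 2, use \eqref{homog}. To pass from $X$ to $\Sigma$, extend $H\circ\pi$ from $P$ to a function $F$ on $X$. To pass from $\Sigma$ to $X$, let $H$ be a smooth approximation from below of the fiberwise minimum of $F|_P$. For superheaviness, approximate the fiberwise maximum from above.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Fano hypersurfaces and complete intersections}

Let $X$ be a Fano manifold with $-K_X=\iota\mathcal L$ for an ample line bundle $\mathcal L$. Let $\Sigma\in|d\mathcal L|$ be smooth, with $d<\iota$, so that $\lambda=\iota/d$. By Theorem \ref{thmA}, $\mu_e$ can be reduced to $\Sigma$ exactly when $c_1(X)*e\neq0$. This condition does not depend on $\Sigma$.

If $\iota-d\geq2$, then $\nu=0$ by Theorem \ref{main}. In that case $c_1(\Sigma)*e_\Sigma\neq0$, so the reduction can be repeated with any Fano divisor of the same kind in $\Sigma$.

For example, let $\C P^N=X_0\supset X_1\supset\dots\supset X_l$ be smooth and of positive dimension, where $X_j$ is cut out of $X_{j-1}$ by an equation of degree $d_j$, and $\sum d_j\leq N$. Give each $X_j$ the restriction of the Fubini--Study form. Since $c_1$ is invertible in $QH(\C P^N)$, all $l$ reductions of $\mu_{\C P^N}$ are defined. The result is
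\[
\frac{N+1-\sum_jd_j}{N+1}\;\mu_{e}
\]
for the unit $e$ of a field factor of $QH(X_l)$. For the quadric $Q^{N-1}$ with $N\geq3$, the class $c_1$ is invertible on this factor. The quasimorphism is therefore the one denoted $\mu_{Q^{N-1},+}$ in \cite{Kaw24}.

\subsection{The constant $\nu$}

The constant $\nu$ cannot be omitted. Let $\Sigma$ be a cubic surface in $\C P^3$, so that $\lambda=4/3$. The eigenvalues of $h$ on $A_X$ are simple and have modulus $3$. By Theorem \ref{thmB}, the non-zero eigenvalues of $h_\Sigma+\nu=3c_1(\Sigma)+\nu$ are simple and have modulus $3^4=81$.

The eigenvalues of $c_1(\Sigma)$ are known to be $21$, which is simple, and $-6$, which is not \cite{She16}. The multiple eigenvalue forces $\nu=18$. The other one then becomes $63+18=81$, as the theorem predicts.

\section{Discussion}

\subsection{About the assumptions}

Monotonicity, which is also assumed in \cite{Kaw24}, is used throughout. Borman's question makes sense without it, and we do not address that case. Kawamoto suggested proving Conjecture \ref{conj} by showing that suitable tori exist whenever the skeleton is small. Our proof bypasses the tori and says nothing about their existence.

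We did not need to determine $\eps$ or $\nu$. One expects $\nu$ to be given by the relative Gromov--Witten counts that appear as correction terms in \cite{JK26,DTVW26}, but we have not proved this.

\subsection{Hamiltonian torus actions}

Borman \cite{Bor13} asked the analogous question for reduction by a Hamiltonian torus action. A moment level set again defines a Lagrangian correspondence. However, our identification of local factors in Section \ref{sec:comp} uses that the Euler class of $P$ is proportional to $c_1(\Sigma)$ on spheres. This fails for general quotients, so the present argument does not settle that question.

\end{document}
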